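\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blow-up rate for higher order heat equations]{On the blow-up rate for higher order semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite time blow-up for $\partial_t u+(-\Delta)^m u=|u|^{p-1}u$ on $\R^n$, $m\geq 2$, with no assumption on sign, symmetry or decay. We prove that the blow-up is of type I when $(n_*-2)p<n_*+2$, where $n_*<n-\frac12$ is explicit. In every dimension $n\geq3$ this goes strictly beyond the second order Sobolev exponent $\frac{n+2}{n-2}$; for the biharmonic equation on $\R^3$ it allows all $p<7+2\sqrt{13}$. As corollaries we obtain the exact blow-up rate and the continuity of the blow-up time.
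\end{abstract}

\maketitle

\section{Introduction}

The blow-up rate for the equation $\partial_t u=\Delta u+|u|^{p-1}u$ is well understood when $(n-2)p<n+2$. A solution which blows up at time $T$ is of \emph{type I}, that is,
\[
\norm{u(t)}_{L^\infty}\leq C(T-t)^{-\frac1{p-1}} .
\]
On $\R^n$ this is due to Giga and Kohn \cite{GK} for positive solutions and to Giga, Matsui and Sasayama \cite{GMS} in general. Sign-changing solutions in nonconvex domains were treated recently by Miura, Takahashi and Zhanpeisov \cite{MTZ}. These proofs rest on the monotonicity, exact or approximate, of a Gaussian weighted energy. Much less is known for the higher order equation
\begin{equation}\label{eq}
\partial_t u+(-\Delta)^m u=|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in L^\infty(\R^n),
\end{equation}
where $m\geq2$ is an integer and $p>1$. It has no maximum principle, and no analogue of the Giga--Kohn formula is available. In this article we prove a type I estimate for (\ref{eq}).

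Let us recall some earlier work. Budd, Galaktionov and Williams \cite{BGW} found nonconstant self-similar blow-up profiles by asymptotic and numerical methods, already for $n=1$. Galaktionov \cite{G} gave a formal and numerical list of blow-up patterns for $m=2$, in which blow-up of type II (not of type I) appears only for $p\geq\frac{n+4}{n-4}$. Ghoul, Nguyen and Zaag \cite{GNZ} constructed type I solutions for odd $m$, and suggested in \cite[Remark 1.2]{GNZ} that for even $m$ the corresponding profile would lead to type II blow-up. For the source $|u|^p$, Pan and Xing \cite{PX} derived the type I estimate from Fujita type theorems, which restricts it to $p\leq1+\frac{2m}n$. That argument does not apply to (\ref{eq}), which has nonzero bounded steady states. A priori bounds for global solutions on bounded domains were proved in \cite{XP}.

To state our result, let $n_*=n_*(n,m)$ be the largest root of
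\begin{equation}\label{nstar}
mz^2-(n-1)z=(m-1)n(n-1).
\end{equation}
Then $n_*=0$ when $n=1$, and $n-1<n_*<\sqrt{n(n-1)}$ when $n\geq2$. By a solution on $[0,T)$ we mean a mild solution of (\ref{eq}) which is bounded on $\R^n\times[0,T']$ for each $T'<T$.

\begin{thm}\label{main}
Let $m\geq2$, $n\geq1$, $p>1$, and suppose
\begin{equation}\label{range}
(n_*-2)p<n_*+2 .
\end{equation}
Let $u$ be a solution of (\ref{eq}) on $[0,T)$, where $T<\infty$ and $T^{\frac1{p-1}}\norm{u_0}_{L^\infty}\leq M$. Then
\[
\norm{u(t)}_{L^\infty(\R^n)}\leq C(n,m,p,M)\,(T-t)^{-\frac1{p-1}},\qquad 0\leq t<T .
\]
\end{thm}

\begin{rem}
(i) Condition (\ref{range}) is no restriction when $n\leq2$. The main point of the theorem is the case $n\geq3$, $p\geq\frac{n+2}{n-2}$. For $m=2$ and $n=3,4,5,6$, the upper bound on $p$ is
\[
7+2\sqrt{13}=14.21\ldots,\quad 4.04\ldots,\quad 2.72\ldots,\quad 2.20\ldots,
\]
while $\frac{n+2}{n-2}=5,\ 3,\ \frac73,\ 2$. For $n=3$ and any $m$, every $p\leq5+2\sqrt6$ is allowed. In particular the type II blow-up suggested in \cite{GNZ} does not occur in these ranges.

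(ii) We do not reach the Sobolev exponent of (\ref{eq}) when $n\geq3$. The exponents which satisfy $(n-2m)p<n+2m$ but not (\ref{range}) are left open.
\end{rem}

Let $T(u_0)\in(0,\infty]$ denote the maximal existence time. A direct corollary is the exact blow-up rate.

\begin{cor}\label{cor1}
Assume (\ref{range}). If $T=T(u_0)<\infty$, then there are constants $c,C>0$ such that
\[
c\leq(T-t)^{\frac1{p-1}}\norm{u(t)}_{L^\infty}\leq C,\qquad 0\leq t<T .
\]
\end{cor}

Since the constant in Theorem \ref{main} is uniform, we also have:

\begin{cor}\label{cor2}
Assume (\ref{range}). Then $u_0\mapsto T(u_0)$ is continuous from $L^\infty(\R^n)$ to $(0,\infty]$.
\end{cor}

We integrate the energy density against a shrinking weight whose time derivative absorbs the errors from integration by parts. This device is familiar for $L^2$ integrals of solutions of linear equations; see \cite{He} for the biharmonic heat equation. Our weight has radius $s(T-t)^{1/2m}$, and in similarity variables the weighted energy should have size $B\approx s^n$. The difficulty for $m\geq2$ is that the error is of the form $s^{-2}\int|\n^{2m-1}u|^2$, which has more derivatives than the energy. Put $\gamma=2m\frac{p+1}{p-1}-n$. Elliptic regularity bounds this integral with a loss of a factor $B^{(2m-2)/\gamma}$, which is small compared with $s^2$ only when $(n-2)p<n+2$.

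To go further we show that if $\partial_tu$ is not too large, then a set covered by balls of small total radius carries only a small part of the energy. The proof uses a Pohozaev identity with many centers. Its vector field comes from the ball construction which Jerrard \cite{J} and Sandier \cite{S} introduced for Ginzburg--Landau vortices.

In Section 2 we construct these vector fields. In Section 3 we use them to estimate $\n^{2m-1}u$ in $L^2$ at a fixed time. In Section 4 we study the growth of the weighted energy and obtain scale invariant integral estimates. Theorem \ref{main} and its corollaries are proved in Section 5. Some elementary inequalities between exponents are checked in the appendix.

\section{Construction of weight functions and vector fields}

\subsection{Notation}
We assume (\ref{range}) throughout. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,m,p$. We write $B_R=B(0,R)$. The tensor $\n^jw$ consists of all ordered derivatives of order $j$, so that $\int\zeta(-\Delta)^mw=\int\langle\n^mw,\n^m\zeta\rangle$ for test functions $\zeta$. Denote
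\[
e(w)=\frac{|\n^mw|^2}2-\frac{|w|^{p+1}}{p+1},\qquad e_+(w)=|\n^mw|^2+|w|^{p+1},
\]
\[
H(w)=\sum_{j=0}^{2m-1}|\n^jw|^2 .
\]
We will use the exponents
\[
\beta=\frac{p+1}{p-1},\qquad b=2m\beta,\qquad\gamma=b-n,\qquad\Gamma=b+n(m-1),
\]
\[
\mu=\frac{2m-2}{\gamma+1},\qquad\nu=\mu\Big(1-\frac{m-1}\Gamma\Big).
\]
Condition (\ref{range}) enters only through the following lemma, which is proved in the appendix.

\begin{lem}\label{exponents}
We have $\gamma>0$, and
\begin{enumerate}
\item[(i)] $\frac{2(m-1)}\Gamma\leq\nu<\frac2n$;
\item[(ii)] $\nu+\frac{\mu b}{2\Gamma}\leq1$;
\item[(iii)] there is $\kappa\in(0,1)$ with $\kappa(b-1)<\gamma$ and $\frac{\kappa(\gamma+1)}{1-\kappa}>2m-2$.
\end{enumerate}
\end{lem}

We fix such a $\kappa$. We will also use the standard interpolation inequality
\begin{equation}\label{interp}
r^{2j-2m}\int_{B(x,r)}|\n^jw|^2\leq\epsilon\int_{B(x,r)}|\n^mw|^2+C_\epsilon r^{-2m}\int_{B(x,r)}w^2
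\end{equation}
for $0\leq j<m$ and $\epsilon>0$, and a covering of Whitney type.

\begin{lem}\label{cover}
Let $d:\R^n\to(0,\infty)$ be $1$-Lipschitz and let $U$ be a bounded set. There are finitely many points $x_i\in U$ such that the balls $B(x_i,d(x_i)/20)$ are disjoint, the balls $B(x_i,d(x_i)/4)$ cover $U$, and no point lies in more than $C(n)$ of the balls $B(x_i,d(x_i)/2)$.
\end{lem}

\begin{proof}
Take a maximal family with the first property. For $x\in U$ there is $i$ with $20|x-x_i|<d(x)+d(x_i)\leq2d(x_i)+|x-x_i|$, which gives the second property. If $x\in B(x_i,d(x_i)/2)$ then $\frac23d(x)\leq d(x_i)\leq2d(x)$, so the third follows by comparing volumes.
\end{proof}

\subsection{Vector fields with many centers}

\begin{lem}\label{field}
Let $Z\subset\R^n$ consist of $N\geq1$ points, let $r>0$ and $L\geq Nr$. Put
\[
d(x)=r+\dist(x,Z),\qquad\Phi=\Big(\frac L{Nr}\Big)^\kappa .
\]
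There are a compact set $U\supset\bigcup_{z\in Z}B(z,r)$, a smooth function $\phi$ and a smooth vector field $X$ such that:
\begin{enumerate}
\item[(a)] $|U|\leq CL^n$ and $d\leq4L$ on $U$, while $\phi=1$ and $X=0$ outside $U$;
\item[(b)] $1\leq\phi\leq\Phi$, $\phi\geq c\Phi$ on $\bigcup_{z\in Z}B(z,r)$, and $|X|+\phi d\leq CL$ on $U$;
\item[(c)] $|\n^k\phi|\leq C\phi d^{-k}$ and $|\n^kX|\leq C\phi d^{1-k}$ for $1\leq k\leq m+1$;
\item[(d)] for every symmetric matrix $S\geq0$,
\[
b\,S_{ij}\partial_iX^j-(\tr S)\dv X\geq(c_1\phi-\gamma)\tr S,
\]
where $c_1=\frac12(\gamma-\kappa(b-1))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1:} We recall the ball construction of \cite{J,S}. Start with the closed balls $\bar B(z,r)$, $z\in Z$. Whenever two balls meet, replace them by one ball which contains both and whose radius is the sum of their radii. While the balls are disjoint, keep the centers fixed and let all radii grow proportionally to $e^\sigma$. There are at most $N-1$ mergers. For each $\sigma\geq0$ this gives a disjoint family of closed balls with total radius $Nre^\sigma$, whose union $U(\sigma)$ increases with $\sigma$. Each of these balls $\bar B(x_0,\varrho)$ contains some $\bar B(z,r)$, hence
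\begin{equation}\label{dball}
d(x)\leq|x-x_0|+\varrho\quad\text{for all }x .
\end{equation}

Let $\sigma_1=\log\frac L{Nr}$. For $x\in U(\sigma)$ let $x_0(x,\sigma)$ be the center of the ball containing $x$. Define
\[
\phi_0(x)=1+\int_0^{\sigma_1}\kappa e^{\kappa(\sigma_1-\sigma)}\mathb{1}_{U(\sigma)}(x)\,d\sigma,
\]
\[
X_0(x)=\int_0^{\sigma_1}\kappa e^{\kappa(\sigma_1-\sigma)}\,(x-x_0(x,\sigma))\,\mathbf{1}_{U(\sigma)}(x)\,d\sigma .
\]
On $U(\sigma_1)$ we have $\phi_0=e^{\kappa(\sigma_1-\sigma(x))}$, where $\sigma(x)=\inf\{\sigma\geq0:x\in U(\sigma)\}$. Thus $1\leq\phi_0\leq\Phi$, and $\phi_0=\Phi$ on $U(0)$. By (\ref{dball}), $d\leq2Nre^\sigma$ on $U(\sigma)$. Since $\kappa<1$, we get
\begin{equation}\label{size}
\phi_0d\leq2L\ \text{ on }U(\sigma_1),\qquad|X_0|\leq\frac\kappa{1-\kappa}L .
\end{equation}

\textbf{Step 2:} Split $[0,\sigma_1]$ at the merging values. In one of the resulting intervals, a ball with center $x_0$ contributes a Lipschitz function $\eta(|x-x_0|)$ to $\phi_0-1$, and the field $(x-x_0)\eta(|x-x_0|)$ to $X_0$. In the open annulus swept out by the boundary of this ball we have $|x-x_0|\eta'=-\kappa\phi_0$, and $\eta'=0$ almost everywhere else. All these annuli are pairwise disjoint, since the balls are disjoint and $U(\sigma)$ increases. Let $\xi=(x-x_0)/|x-x_0|$ on each annulus, and $\xi=0$ elsewhere. Then almost everywhere
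\begin{equation}\label{gradX}
\n X_0=(\phi_0-1)I-\kappa\phi_0\,\xi\otimes\xi,\qquad|\n\log\phi_0|\leq\frac2d,
\end{equation}
where we used (\ref{dball}) for the inequality. For $S\geq0$ we have $S(\xi,\xi)\leq|\xi|^2\tr S$, hence
\begin{equation}\label{cone}
\begin{split}
b\,S_{ij}\partial_iX_0^j-(\tr S)\dv X_0&=\gamma(\phi_0-1)\tr S-\kappa\phi_0\big(bS(\xi,\xi)-|\xi|^2\tr S\big)\\
&\geq(2c_1\phi_0-\gamma)\tr S .
\end{split}
\end{equation}

\textbf{Step 3:} We mollify at a scale proportional to $d$. There is a smooth function $\tilde d$ with $cd\leq\tilde d\leq d$ and $|\n^k\tilde d|\leq C_kd^{1-k}$ for all $k$. Indeed, take a multiple of the regularized distance \cite[Ch.~VI, Thm.~2]{St} to $Z\times\{0\}\subset\R^{n+1}$, evaluated at $(x,r)$. Fix $0\leq\chi\in C_0^\infty(B_1)$ with $\int\chi=1$, and for $0<\delta\leq\frac12$ put
\[
\phi(x)=\int\phi_0(x+\delta\tilde d(x)y)\chi(y)\,dy,\qquad X(x)=\int X_0(x+\delta\tilde d(x)y)\chi(y)\,dy .
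\]
By (\ref{gradX}), on $B(x,d(x)/2)$ the function $\phi_0$ is comparable to $\phi_0(x)$, and $|\n X_0|\leq C\phi_0(x)$. Therefore $\phi$ is comparable to $\phi_0$, and
\[
\Big|\n X(x)-\int(\n X_0)(x+\delta\tilde d(x)y)\chi(y)\,dy\Big|\leq C\delta\phi(x),
\]
with $C$ independent of $\delta$. We fix $\delta=\delta(n,m,p)$ so small that (\ref{cone}) implies (d).

The mollification has the kernel $(\delta\tilde d(x))^{-n}\chi\big((x'-x)/(\delta\tilde d(x))\big)$. It has integral $1$ in $x'$, and its $x$-derivatives of order $k$ are bounded by $Cd(x)^{-n-k}$. The oscillation of $X_0$ on its support is at most $C\phi(x)d(x)$. This proves (c).

Let $\bar B(x_j,\varrho_j)$ be the balls forming $U(\sigma_1)$, so $\sum\varrho_j=L$, and let $U=\bigcup\bar B(x_j,3\varrho_j)$. Suppose $\phi(x)\neq1$ or $X(x)\neq0$. Then $|x-x'|\leq d(x)/2$ for some $x'$ in some $\bar B(x_j,\varrho_j)$. Hence $d(x)\leq2d(x')\leq4\varrho_j$, and $x\in U$. Now (a) and (b) follow from (\ref{dball}) and (\ref{size}).
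\end{proof}

\section{$L^2$ estimates at a fixed time}

In this section $w\in C^{2m}(\R^n)$ is arbitrary, and we define $g$ by
\begin{equation}\label{elliptic}
g+(-\Delta)^mw=|w|^{p-1}w .
\end{equation}
We assume that the numbers $R,L,P,D$ satisfy $R\geq1$, $0<L\leq R$, $P\geq R^n$, and
\begin{equation}\label{hyp}
\int_{B_{8R}}e_+(w)\leq P,\qquad\int_{B_{8R}}g^2\leq D,\qquad L^{\frac{2\Gamma}b}D\leq P^{1+\frac{2(m-1)}b}.
\end{equation}
The Gagliardo--Nirenberg inequalities used below can be found in \cite{N}.

\subsection{Counting points of concentration}

\begin{lem}\label{count}
There is a constant $K=K(n,m,p)\geq1$ with the following property. Assume (\ref{hyp}). Let $0<r\leq1$, and let $Z\subset B_R$ be a set of $N\geq1$ points such that the balls $B(z,r)$ are disjoint and
\[
\int_{B(z,r)}|w|^{p+1}\geq Kr^{-\gamma},\qquad z\in Z .
\]
Then
\[
Nr^{-\gamma}\leq CP\min\Big\{1,\ \Big(\frac{Pr^{\gamma+1}}L\Big)^{\frac\kappa{1-\kappa}}\Big\}.
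\]
\end{lem}

\begin{proof}
Clearly $Nr^{-\gamma}\leq P$. The other bound is a rearrangement of
\begin{equation}\label{goal}
Nr^{-\gamma}\Big(\frac L{Nr}\Big)^\kappa\leq CP .
\end{equation}
This is trivial if $L<Nr$. So assume $L\geq Nr$, and take $d,\Phi,U,\phi,X$ from Lemma \ref{field}. Since $b>n$,
\begin{equation}\label{dint}
\int_{\R^n}d^{-b}\leq CNr^{-\gamma}\leq CP .
\end{equation}
The constants below do not depend on $K$.

\textbf{Step 1:} Let $c_2=c_1/(4\beta)$. We test (\ref{elliptic}) with
\[
\zeta=X\cdot\n w+\Big(\frac{\dv X}{p+1}-c_2(\phi-1)\Big)w,
\]
which is of class $C^m$ and is supported in $U$. In the nonlinear term the contributions of $X$ cancel:
\[
\int|w|^{p-1}w\,\zeta=-c_2\int(\phi-1)|w|^{p+1}.
\]
Let $S_{ij}=\langle\n^{m-1}\partial_iw,\n^{m-1}\partial_jw\rangle$, so that $S\geq0$ and $\tr S=|\n^mw|^2$. By the Leibniz rule and Lemma \ref{field}(c),
\[
\langle\n^mw,\n^m\zeta\rangle=\frac12X\cdot\n\tr S+mS_{ij}\partial_iX^j+\Big(\frac{\dv X}{p+1}-c_2(\phi-1)\Big)\tr S
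\]
up to an error bounded by $C\mathbf{1}_U\,\phi\sum_{j<m}d^{j-m}|\n^jw||\n^mw|$. We integrate the first term by parts and use $\frac12-\frac1{p+1}=\frac1{2\beta}$. This gives
\begin{multline*}
\frac1{2\beta}\int_U\big(bS_{ij}\partial_iX^j-(\tr S)\dv X\big)\\
+c_2\int_U(\phi-1)\big(|w|^{p+1}-|\n^mw|^2\big)\leq I+II,
\end{multline*}
where
\[
I=C\sum_{j<m}\int_U\phi\,d^{j-m}|\n^jw||\n^mw|,\qquad II=\int_U|g\zeta| .
\]
Note that $U\subset B_{5R}$. By Lemma \ref{field}(d) and the choice of $c_2$,
\begin{equation}\label{poho}
c_2\int_U\phi\,e_+(w)\leq CP+I+II .
\end{equation}

\textbf{Step 2:} We estimate $I$. Let $U'=\bigcup_{x\in U}B(x,d(x)/2)\subset B_{8R}$. Cover $U$ as in Lemma \ref{cover}. On each ball of the cover, $d$ and $\phi$ are comparable to their values at the center. By the Cauchy--Schwarz inequality, (\ref{interp}) and Young's inequality, for every $\epsilon>0$,
\[
I\leq\epsilon\int_{U'}\phi|\n^mw|^2+C_\epsilon\int_{U'}\phi\,d^{-2m}w^2\leq\epsilon\int_{U'}\phi\,e_+(w)+C_\epsilon\int_{U'}\phi\,d^{-b}.
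\]
Recall that $\phi\leq\Phi$, and $\phi=1$ outside $U$. Taking $\epsilon=c_2/2$ and using (\ref{dint}), we get
\begin{equation}\label{I}
I\leq\frac{c_2}2\int_U\phi\,e_+(w)+CP+C\Phi Nr^{-\gamma}.
\end{equation}

\textbf{Step 3:} We estimate $II$. Define $q>2$ by
\[
\frac1q=\frac12-\frac{m-1}b=\frac1{p+1}+\frac1b=\frac1{2m}+\frac{m-1}{m(p+1)} .
\]
By the Gagliardo--Nirenberg inequality, with all norms taken on $B_{8R}$,
\[
\norm{\n w}_{L^q}\leq C\norm{\n^mw}_{L^2}^{\frac1m}\norm{w}_{L^{p+1}}^{1-\frac1m}+CR^{\frac nb-1}\norm{w}_{L^{p+1}}\leq CP^{\frac1q}.
\]
By H\"older's inequality and (\ref{dint}), also $\norm{w/d}_{L^q}\leq CP^{1/q}$. Lemma \ref{field}(b),(c) gives $|\zeta|\leq CL(|\n w|+|w|/d)$. Since $|U|\leq CL^n$,
\begin{equation}\label{II}
II\leq CD^{\frac12}L\,|U|^{\frac{m-1}b}P^{\frac1q}\leq CD^{\frac12}L^{\frac\Gamma b}P^{\frac12-\frac{m-1}b}\leq CP,
\end{equation}
where the last step is (\ref{hyp}).

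Combining (\ref{poho}), (\ref{I}), (\ref{II}) and the lower bound for $\phi$ on the balls $B(z,r)$, we have
\[
cK\Phi Nr^{-\gamma}\leq\int_U\phi\,e_+(w)\leq CP+C\Phi Nr^{-\gamma}.
\]
For $K$ large this proves (\ref{goal}).
\end{proof}

\subsection{Estimates of higher derivatives}
From now on $K$ is fixed. We need a standard subcritical estimate.

\begin{lem}\label{local}
If $\int_{B_1}|w|^{p+1}\leq K$, then $\norm{w}_{H^{2m}(B_{1/4})}\leq C(1+\norm{g}_{L^2(B_{1/2})})$.
\end{lem}

\begin{proof}
For $\frac14\leq r<r'\leq\frac12$, the interior estimate for $(-\Delta)^m$ gives
\[
\norm{w}_{H^{2m}(B_r)}\leq C\norm{g}_{L^2(B_{r'})}+C\norm{w}_{L^{2p}(B_{r'})}^p+C(r'-r)^{-2m}\norm{w}_{L^2(B_{r'})}.
\]
By the Gagliardo--Nirenberg inequality on $B_{r'}$,
\[
\norm{w}_{L^{2p}}^p\leq C\norm{w}_{H^{2m}}^{a}\norm{w}_{L^{p+1}}^{p-a},\qquad a=\frac n{2b-n}<1 .
\]
Hence, by Young's inequality,
\[
\norm{w}_{H^{2m}(B_r)}\leq\frac12\norm{w}_{H^{2m}(B_{r'})}+C\norm{g}_{L^2(B_{1/2})}+C(r'-r)^{-2m}.
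\]
Iterating along the radii $r_k=\frac12-\frac14\,2^{-k/(4m)}$, $k\geq0$, proves the lemma.
\end{proof}

The next lemma is the main estimate of this section.

\begin{lem}\label{flux}
Assume (\ref{hyp}). Then
\[
\int_{B_R}H(w)\leq CD+CP\Big(\frac PL\Big)^\mu .
\]
\end{lem}

\begin{proof}
Define
\[
\lambda(x)=\max\Big\{r\in(0,1]:\ r^\gamma\int_{B(x,r)}|w|^{p+1}\leq K\Big\}.
\]
If $|x-x'|<\lambda(x)$, then $r=\lambda(x)-|x-x'|$ is admissible for $x'$. So $\lambda$ is $1$-Lipschitz. Apply Lemma \ref{cover} to $\lambda$ and $B_R$, and write $\lambda_i=\lambda(x_i)$. Lemma \ref{local} applies to the function $y\mapsto\lambda_i^{2m/(p-1)}w(x_i+\lambda_iy)$. Scaling back and using $\lambda_i\leq1$, we get
\[
\int_{B(x_i,\lambda_i/4)}H(w)\leq C\lambda_i^{2-2m-\gamma}+C\int_{B(x_i,\lambda_i/2)}g^2 .
\]
The integrals of $g^2$ add up to at most $CD$. There are at most $CR^n\leq CP$ indices with $\lambda_i\geq\frac12$, and their contribution is acceptable because $P\geq R\geq L$.

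For $r=2^{-k}$, $k\geq1$, let $N_r$ be the number of indices with $r/2\leq\lambda_i<r$. The corresponding points are $r/20$-separated, so we can select at least $c(n)N_r$ of them which are $2r$-separated. Since $r>\lambda_i$, the selected points satisfy the assumptions of Lemma \ref{count}. With $r_*=(L/P)^{1/(\gamma+1)}$, we obtain
\[
\sum_rN_r\,r^{2-2m-\gamma}\leq CP\sum_rr^{2-2m}\min\Big\{1,\Big(\frac r{r_*}\Big)^{\frac{\kappa(\gamma+1)}{1-\kappa}}\Big\}\leq CPr_*^{2-2m}.
\]
Here the sum over $r\geq r_*$ is geometric because $m\geq2$, and the sum over $r<r_*$ is geometric by Lemma \ref{exponents}(iii). Finally $r_*^{2-2m}=(P/L)^\mu$.
\end{proof}

\section{Growth of a weighted energy}

We first recall the local theory. The kernel of $e^{-t(-\Delta)^m}$ is a rescaled Schwartz function, so
\begin{equation}\label{semigroup}
\norm{\n^je^{-t(-\Delta)^m}v}_{L^\infty}\leq C_jt^{-\frac j{2m}}\norm{v}_{L^\infty}.
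\end{equation}
By the contraction principle, (\ref{eq}) is locally well posed in $L^\infty$. The solution exists for a time at least $c\norm{u_0}_{L^\infty}^{1-p}$, during which it is bounded by $C\norm{u_0}_{L^\infty}$. By Schauder estimates it is classical for $t>0$. Applying (\ref{semigroup}) also to difference quotients in $t$, we see that $\n^ju$ for $j\leq2m$, and $\n^j\partial_tu$ for $j<2m$, are continuous and bounded on $\R^n\times J$ for every compact $J\subset(0,T)$. This justifies the integrations by parts below.

Let $u$ be as in Theorem \ref{main}. By scaling we may assume $T=1$ and $\norm{u_0}_{L^\infty}\leq M$. Then there are $t_0\in(0,\frac14]$ and $M_0$, depending only on $n,m,p,M$, such that
\begin{equation}\label{initial}
|u|\leq M_0\ \text{ on }\R^n\times[0,2t_0],\qquad|\n^mu(\cdot,t_0)|\leq M_0 .
\end{equation}

\subsection{The choice of weight functions}
Fix $\theta\in(t_0,1)$. For $a\in\R^n$ and $t_0\leq t<\theta$, put $\tau=\theta-t$ and
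\[
w(y)=\tau^{\frac1{p-1}}u(a+\tau^{\frac1{2m}}y,t),\qquad g(y)=\tau^{\frac p{p-1}}(\partial_tu)(a+\tau^{\frac1{2m}}y,t).
\]
These functions satisfy (\ref{elliptic}). For $s\geq1$ define
\[
\rho(y)=\Big(1+\frac{|y|^2}{s^2}\Big)^{-n},\qquad\omega=\frac{\gamma\rho-y\cdot\n\rho}{2m}.
\]
We have $\int\rho=C(n)s^n$. Since $\gamma>0$ and $y\cdot\n\rho\leq0$,
\begin{equation}\label{weights}
c\rho\leq\omega\leq C\rho,\qquad|\n^k\rho|+|\n^k\omega|\leq Cs^{-k}\rho\quad(1\leq k\leq m).
\end{equation}
Define
\[
\cE=\int e(w)\rho,\qquad\cP=\int e_+(w)\rho,\qquad\cM=\int w^2\rho,
\]
\[
\cD=\int g^2\rho,\qquad\cH=\int H(w)\rho .
\]
These depend on $a,t,s$. Note that $|\cE|\leq\cP$, and by Young's inequality
\begin{equation}\label{young}
\cM\leq\epsilon\cP+C_\epsilon s^n\qquad\text{for every }\epsilon>0 .
\end{equation}
Since $\theta<1$, both $\cE$ and $\cM$ tend to $0$ as $t\to\theta$.

\begin{lem}\label{growth}
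There are positive constants $s_0,c_0,C_0$ depending only on $n,m,p$, such that for $s\geq s_0$,
\begin{align}
\cP&\leq C_0\big(\max\{\cE,0\}+\sqrt{\cM\cD}+s^n\big),\label{P}\\
\tau\partial_t\cM&\geq c_0\cP-(p+3)\cE-C_0s^n,\label{M}\\
\tau\partial_t\cE&\leq-c_0\cP-\tfrac12\cD+C_0s^n+C_0s^{-2}\cH.\label{E}
\end{align}
\end{lem}

\begin{proof}
Let $\psi$ be $\rho$ or $\omega$. Test (\ref{elliptic}) with $w\psi$. By (\ref{weights}), and by (\ref{interp}) on unit balls,
\[
\Big|\int wg\psi-\int\big(|w|^{p+1}-|\n^mw|^2\big)\psi\Big|\leq\frac Cs\sum_{j<m}\int|\n^jw||\n^mw|\rho\leq\frac Cs(\cP+\cM).
\]
Since $\frac1{p+1}<\frac2{p+3}<\frac12$, this and (\ref{young}) give, for $s$ large,
\begin{equation}\label{nehari}
c\cP\leq\int e(w)\psi+\frac2{p+3}\int wg\psi+Cs^n .
\end{equation}
Taking $\psi=\rho$ proves (\ref{P}).

Let $\tilde\rho(x,t)=\rho(\tau^{-1/(2m)}(x-a))$, so that $\tau\partial_t\tilde\rho=\frac1{2m}y\cdot\n\rho$. In the original variables,
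\[
\cM=\tau^{\frac\gamma{2m}-1}\int u^2\tilde\rho\,dx,\qquad\cE=\tau^{\frac\gamma{2m}}\int e(u)\tilde\rho\,dx .
\]
Differentiating the first formula gives
\[
\tau\partial_t\cM=\int w^2(\rho-\omega)+2\int wg\rho .
\]
So (\ref{M}) follows from (\ref{nehari}) with $\psi=\rho$, and (\ref{young}). Differentiating the second gives
\[
\tau\partial_t\cE=-\int e(w)\omega+\int\big(\langle\n^mw,\n^mg\rangle-|w|^{p-1}wg\big)\rho .
\]
After $m$ integrations by parts, (\ref{elliptic}) shows that the last integral is at most
\[
-\cD+C\sum_{k=1}^ms^{-k}\int|g||\n^{2m-k}w|\rho\leq-\frac34\cD+Cs^{-2}\cH .
\]
By (\ref{nehari}) with $\psi=\omega$,
\[
-\int e(w)\omega\leq-c\cP+\frac14\cD+C\cM+Cs^n .
\]
Using (\ref{young}) once more proves (\ref{E}).
\end{proof}

\subsection{Absorbing the error}
For $s\geq s_0$ define
\[
Q(s)=\max\Big\{1,\ \sup_{a\in\R^n,\ t_0\leq t<\theta}s^{-n}\cE\Big\},\qquad B=Q(s)s^n .
\]
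The functions $e(w)$ are uniformly bounded, by a constant depending on $u$ and $\theta$. The map $s\mapsto s^{-n}\rho$ is continuous into $L^1(\R^n)$ and has constant norm. Hence $Q$ is bounded and continuous on $[s_0,\infty)$.

\begin{lem}\label{absorb}
If $s\geq s_0$ and $B^\nu\leq s^2$, then for all $a\in\R^n$ and $t_0\leq t<\theta$,
\[
\cH\leq CB^\nu(B+\cD).
\]
\end{lem}

\begin{proof}
We first bound $\cM$ as in \cite{GK}. By (\ref{M}) and H\"older's inequality,
\[
\tau\partial_t(s^{-n}\cM)\geq c\,(s^{-n}\cM)^{\frac{p+1}2}-CQ(s).
\]
If $s^{-n}\cM$ exceeded a sufficiently large multiple of $Q(s)$ at some time, it would increase from then on. This contradicts $\cM\to0$. So $\cM\leq CB$, and (\ref{P}) gives
\[
\cP\leq CBY,\qquad\text{where}\quad Y=\Big(1+\frac{\cD}B\Big)^{\frac12}.
\]

Since $\rho\geq c$ on $B_{8s}$, we can apply Lemma \ref{flux} with
\[
R=s,\qquad P=C_1BY,\qquad D=C_1BY^2,\qquad L=B^{\frac{m-1}\Gamma}\,Y^{-\frac{b-2m+2}{2\Gamma}},
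\]
for a suitable $C_1=C_1(n,m,p)\geq1$. Indeed $P\geq s^n$, we have $L\leq B^{\nu/2}\leq s$ by Lemma \ref{exponents}(i), and $L^{2\Gamma/b}D=C_1(BY)^{1+2(m-1)/b}$. Using Lemma \ref{exponents}(ii), we obtain
\[
\int_{B_s}H(w)\leq CBY^2+CB^{1+\nu}Y^{1+\nu+\frac{\mu b}{2\Gamma}}\leq CB^{1+\nu}Y^2=CB^\nu(B+\cD).
\]
Changing $a$ translates $w$ and $g$. So for every $y_0\in\R^n$,
\[
\int_{B(y_0,s)}H(w)\leq CB^\nu\Big(B+\int g(y)^2\rho(y-y_0)\,dy\Big).
\]
Multiply by $s^{-n}\rho(y_0)$ and integrate in $y_0$. The left side is then at least $c\cH$. On the right side we use $\rho*\rho\leq Cs^n\rho$, which holds because $|y_0|$ or $|y-y_0|$ is at least $|y|/2$.
\end{proof}

\subsection{Scale invariant integral estimates}

\begin{lem}\label{morrey}
There is $A=A(n,m,p,M)$ such that
\[
\int_{t_*-h}^{t_*}\int_{B(a,h^{1/(2m)})}\Big(|\partial_tu|^2+\frac{|u|^{p+1}}h\Big)\,dx\,dt\leq Ah^{-\frac\gamma{2m}}
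\]
whenever $a\in\R^n$, $h>0$, $t_*-h\geq t_0$ and $t_*+h<1$.
\end{lem}

\begin{proof}
Take $\theta=t_*+h$. By (\ref{E}) and Lemma \ref{absorb}, there is $\delta=\delta(n,m,p)\in(0,1)$ such that, if $s\geq s_0$ and
\begin{equation}\label{small}
(Q(s)s^n)^\nu\leq\delta s^2,
\end{equation}
then for all $a$ and $t$,
\begin{equation}\label{mono}
\tau\partial_t\cE\leq-c_0\cP-\frac14\cD+\Big(C_0+\frac{c_0}2Q(s)\Big)s^n .
\end{equation}
By (\ref{initial}), $\cE\leq CM_0^2s^n$ at $t=t_0$. Since $\cP\geq\cE$, (\ref{mono}) implies
\[
s^{-n}\cE\leq\max\Big\{CM_0^2,\ \frac{C_0}{c_0}+\frac{Q(s)}2\Big\}.
\]
Thus (\ref{small}) implies $Q(s)\leq Q_1:=\max\{1,\,CM_0^2,\,2C_0/c_0\}$.

Recall that $n\nu<2$. Choose $s_1=s_1(n,m,p,M)\geq s_0$ such that $(2Q_1s^n)^\nu\leq\delta s^2$ for all $s\geq s_1$. Then $Q$ takes no value in $(Q_1,2Q_1]$ on $[s_1,\infty)$. Since $Q$ is bounded, (\ref{small}) holds for all large $s$, and there $Q(s)\leq Q_1$. By continuity $Q(s_1)\leq Q_1$. Hence (\ref{small}) holds for $s=s_1$, and for this $s$ we have
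\[
\cE\leq Q_1s_1^n,\qquad\tau\partial_t\cE\leq-c_0\cP-\frac14\cD+A_1,
\]
with $A_1=A_1(n,m,p,M)$.

If $\cE<-A_1/c_0$ at some time, then $\cP\geq-\cE$ shows that $\cE$ decreases from then on. This contradicts $\cE\to0$. So $\cE\geq-A_1/c_0$. Dividing by $\tau$ and integrating over $h\leq\tau\leq2h$, we get
\[
\int_{t_*-h}^{t_*}\Big(c_0\cP+\frac14\cD\Big)\frac{dt}\tau\leq Q_1s_1^n+\frac{A_1}{c_0}+A_1\log2 .
\]
In the original variables,
\[
\frac{\cD}\tau=\tau^{\frac\gamma{2m}}\int|\partial_tu|^2\tilde\rho\,dx,\qquad\frac{\cP}\tau=\tau^{\frac\gamma{2m}-1}\int e_+(u)\tilde\rho\,dx .
\]
Since $\tilde\rho\geq2^{-n}$ on $B(a,h^{1/(2m)})$ for $\tau\geq h$, the lemma follows.
\end{proof}

\section{$L^\infty$ estimates and corollaries}

\subsection{Proof of the type I estimate}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the normalization $T=1$ and the constants $t_0,M_0,A$ of Section 4. Let $1\leq h_1\leq h_2$ be constants to be chosen. Suppose that at some time $t<1$ we have $\norm{u(t)}_{L^\infty}>M_0$, and define $\lambda$ by $\norm{u(t)}_{L^\infty}=\lambda^{-2m/(p-1)}$. We claim that
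\begin{equation}\label{claim}
h_2\lambda^{2m}\geq\min\{t_0,\,1-t\}.
\end{equation}

Suppose not. Let $t_*\in(2t_0,t]$ be the first time at which $\norm{u}_{L^\infty}=\lambda^{-2m/(p-1)}$. For a suitable point $a$, the solution
\[
v(y,\sigma)=\lambda^{\frac{2m}{p-1}}u(a+\lambda y,\,t_*+\lambda^{2m}\sigma)
\]
satisfies $|v(0,0)|\geq\frac12$, and $|v|\leq1$ on $\R^n\times[-h_2,0]$. By Duhamel's formula on $[-1,0]$ and (\ref{semigroup}), $|\n v(\cdot,0)|\leq C$. Hence
\begin{equation}\label{lower}
\int_{B_1}v(y,0)^2\,dy\geq c .
\end{equation}

On the other hand, for $1\leq h\leq h_2$ we can apply Lemma \ref{morrey} with $h\lambda^{2m}$ in place of $h$. After scaling, it gives
\[
\int_{-h}^0\int_{B_1}\Big(|\partial_\sigma v|^2+\frac{|v|^{p+1}}h\Big)\leq Ah^{-\frac\gamma{2m}}.
\]
We use this with $h=h_1$ for $v$ and with $h=h_2$ for $\partial_\sigma v$. By H\"older's inequality,
\[
\begin{split}
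\int_{B_1}v(y,0)^2\,dy&\leq\frac2{h_1}\int_{-h_1}^0\int_{B_1}v^2+2h_1\int_{-h_1}^0\int_{B_1}|\partial_\sigma v|^2\\
&\leq C\Big(Ah_1^{-\frac\gamma{2m}}\Big)^{\frac2{p+1}}+2Ah_1h_2^{-\frac\gamma{2m}}.
\end{split}
\]
Choose first $h_1$ and then $h_2$ large, depending only on $n,m,p,M$. This contradicts (\ref{lower}), and (\ref{claim}) is proved.

Since $\min\{t_0,1-t\}\geq t_0(1-t)$, we conclude that for all $0\leq t<1$,
\[
\norm{u(t)}_{L^\infty}\leq\max\Big\{M_0,\ \Big(\frac{h_2}{t_0(1-t)}\Big)^{\frac1{p-1}}\Big\}.
\]
This proves the theorem.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
The upper bound is Theorem \ref{main}. The local existence time starting from $u(t)$ gives $T-t\geq c\norm{u(t)}_{L^\infty}^{1-p}$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $u_{0,j}\to u_0$ in $L^\infty$, with solutions $u_j$ and $u$, and put $T=T(u_0)$. By local well-posedness, $\liminf T(u_{0,j})\geq T$, and $u_j(t)\to u(t)$ in $L^\infty$ for each $t<T$. Suppose that $T<\infty$ and $T(u_{0,j})>T+\epsilon$ along a subsequence, for some $\epsilon>0$. By Theorem \ref{main} on $[0,T+\epsilon)$, these $u_j$ are uniformly bounded on $\R^n\times[0,T]$. Then $u$ is bounded on $\R^n\times[0,T)$, which contradicts Corollary \ref{cor1}.
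\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{exponents}]
Condition (\ref{range}) says $2\beta>n_*$. Since $n_*\geq n-1$ and $\beta>1$, we have $b>m\max\{2,n-1\}\geq n$, so $\gamma>0$. Putting $z=b/m>n_*$ in (\ref{nstar}), we get
\begin{equation}\tag{A}\label{A}
b(\gamma+1)>n(n-1)m(m-1).
\end{equation}

(i) We have $\Gamma-m+1\geq b\geq\gamma+1$, which gives the lower bound for $\nu$. The upper bound follows from (\ref{A}) and the identity
\[
(\gamma+1)\Gamma-n(m-1)(\Gamma-m+1)=b(\gamma+1)-n(n-1)m(m-1).
\]

(ii) Since $b\leq\Gamma-m+1$, the left side is at most $\frac32\nu<\frac3n$. This settles $n\geq3$. For $n=1$ the inequality is equivalent to $b\geq2m-2$, and for $n=2$ to $b(b-m)\geq2m(m-1)$. Both hold because $b>2m$.

(iii) Let $j=(m-1)(n-1)$. Note that $b-1=\gamma+n-1$. If we take $\kappa$ slightly smaller than $\gamma/(b-1)\leq1$, it suffices to show
\[
\gamma(\gamma+1)>2j .
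\]
For $n\leq2$ this follows from $\gamma>2m-2$. Let $n\geq3$, so that $j\geq2$, and suppose $\gamma(\gamma+1)\leq2j$. Since $\frac{4j}3\big(\frac{4j}3-1\big)\geq2j$, we have $\gamma+1\leq\frac{4j}3$. Then
\[
b(\gamma+1)=\gamma(\gamma+1)+n(\gamma+1)\leq2j+\frac{4nj}3\leq2nj\leq mnj,
\]
which contradicts (\ref{A}).
\end{proof}

\end{document}
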